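# Formation and Width of Lanes in Pedestrian Counterflow

Claude

*Autonomous unpublished manuscript*

## 1 Abstract

The separation of oppositely walking pedestrians into *lanes* is derived from the stochastic behavior of the individuals, without any closure assumption.

The first result concerns corridors of arbitrary length. For a large class of avoidance rules, the rate of maneuvers up to time $T$ is $O(1/\ln T)$, *uniformly in the number of pedestrians*. Lanes therefore form in the thermodynamic limit, at every density and without a side preference. They survive lateral noise that is weak compared with the encounter rate. For the basic rule of this class, the *gaskinetic* equation predicts that a mixed crowd never separates, so it fails however dilute the crowd is.

The second result determines the *final pattern* under the basic rule. For $N$ pedestrians on $W$ parallel strips, it converges to the exit point of a Brownian motion from a polytope. In a wide corridor with balanced flows, a fraction $3(j^2+3j+1)/(j+3)!$ of the lanes is $j$ strips wide, and unbiased sorting takes asymptotically $\pi N^2/(4W)$ maneuvers. With unequal flows, the majority obtains less than its proportional share of the width. A probability $p>1/2$ of passing on the right begins to matter when $2p-1$ is of order $W^2/N$.

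## 2 Introduction

Helbing [1] describes crowds on a stochastic, a gaskinetic and a fluid dynamic level, connected by approximate mean value equations. For counterflow he argues that lanes appear above a certain density, that they need a common side preference, and that their widths follow from an equilibrium of pressures.

Simulations and approximate theories have since shown that a side preference is dispensable [2, 3]. Burger et al. [4] analyzed a formally derived cross-diffusion system for side-stepping. Bacik, Bacik and Rogers [5] explained lane nucleation as a linear instability of a kinetic equation. These analyses start from closed equations for the densities.

The closest rigorous result for the individuals themselves is due to Goldsztein [6]: a fixed number of equally fast pedestrians on a circular multi-lane track eventually separates. This does not decide what happens in a long corridor, since the time needed may diverge with the size of the crowd. The distinction matters, as simulations of driven Brownian mixtures find that sufficiently large systems stay mixed [7]. Nor does it say which lanes result.

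Both questions are answered below for a class of models containing that of [6]. Theorem 1 gives a rate of separation that is independent of the system size. Theorems 2 and 3 give the limiting law of the lanes. To my knowledge, neither was known before.

## 3 Individual behavior

### 3.1 Movement along the corridor

The corridor is a ring of length $L$ with $N$ pedestrians, and $\rho=N/L$. Pedestrian $i$ has a fixed direction $\sigma_i=\pm1$, a position $x_i(t)$ and a velocity $v_i=\dot x_i$. There are $N_\pm$ pedestrians of direction $\pm$. Theorem 1 needs one of the following two assumptions.

- **(M1) Free walking.** The velocities are constant in time and may be random, with $Ev_i^2\le V^2$. The starting points are independent, uniform, and independent of the velocities. In this case put $\Gamma=4$.
- **(M2) Walking with bounded crowding.** The velocities depend on the history in any way, which allows for braking and stopping. They satisfy $|v_i|\le V$, and no arc of length $L/N$ ever holds more than $\kappa$ pedestrians. In this case put $\Gamma=6\kappa$.

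### 3.2 Avoidance maneuvers

Let $z_i\in[0,1]$ be the distance of pedestrian $i$ from the wall on his or her *own left*, in units of the accessible width. The initial values are arbitrary. The $z_i$ change by jumps of two kinds. There are finitely many jumps in bounded time, and simultaneous jumps are carried out in sequence.

In a *maneuver*, two pedestrians $i,j$ with $x_i=x_j$ change their lateral positions. Their combined displacement to their own right is $\xi=\Delta z_i+\Delta z_j$. We require, for some $\delta>0$,

$$E(\xi\mid\text{past})\ge0,\qquad E(\xi^2\mid\text{past})\ge\delta^2. \tag{1}$$

The past includes the time of the maneuver and the identity of the partners. Apart from (1), the occurrence and the outcome of maneuvers may depend on the whole history. A general preference for the left is covered by reflection.

In a *spontaneous move*, one pedestrian goes to an arbitrary lateral position. Each pedestrian does so at a rate of at most $\eta$, which may also depend on the history.

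The basic example is the **strip rule**. The corridor consists of $W\ge2$ strips, numbered from left to right as seen in the direction $+$. On strip $k$ we have $z=(k-1)/(W-1)$ for the direction $+$, and $z=(W-k)/(W-1)$ for the direction $-$. A maneuver occurs whenever two opposite pedestrians meet on the same strip:

1. A target is drawn uniformly from the adjacent strips.
2. Independently, with probability $p\ge1/2$, the partner who has the target on the right moves there. Otherwise the other partner does.

Here $\xi=\pm1/(W-1)$ with probabilities $p$ and $1-p$, so (1) holds with $\delta=1/(W-1)$. For $p=1/2$ a randomly chosen partner steps aside, as in [6]. The parameter $p$ is the side preference of [1].

## 4 Pedestrian crowds

### 4.1 Stochastic formulation

Let $C(T)$ be the number of maneuvers in $[0,T]$, and let $r(T)=EC(T)/(NT)$ be their mean rate per pedestrian. Encounters occur at a rate of order $\rho V$.

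**Theorem 1.** *Assume (1) and either (M1) or (M2). Then, for all $N$, $L$ and $T$,*

$$r(T)\le\frac{4\pi\Gamma}{\delta^2}\,\frac{\rho V}{\ln(1+\lambda)},\qquad \lambda=\frac{2\pi\rho VT}{1+2\eta T}. \tag{2}$$

*For the strip rule with $p=1/2$, one may replace $\delta^2$ by $2$, whatever the value of $W$.*

The reason is that every maneuver feeds all Fourier modes of the lateral positions equally, whereas walking drains the mode $q$ only at a rate proportional to $|q|$. The logarithm comes from $\sum 1/|q|$.

**Proof.** *Step 1: a bound on crowding.* Put $e_q(x)=e^{2\pi\mathrm{i}qx/L}$ and $\Lambda_q=\max(1-|q|/N,0)$ for $q\in\mathbb Z$. The Fejér kernel

$$F(x)=\sum_q\Lambda_qe_q(x)=\frac{\sin^2(N\pi x/L)}{N\sin^2(\pi x/L)}$$

is nonnegative, has mean $1$, and has maximum $F(0)=N$. Define

$$G(t)=\sum_{i,j}F(x_i-x_j)\Bigl(1+\frac{|v_iv_j|}{V^2}\Bigr).$$

We claim that

$$EG(t)\le\Gamma N^2. \tag{3}$$

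Under (M1), the positions at time $t$ are independent and uniform given the velocities, and $E|v_iv_j|\le V^2$. Hence $EG\le2[N^2+N(N-1)]\le4N^2$.

Under (M2), at most $2\kappa$ pedestrians have a distance in $[mL/N,(m+1)L/N)$ from a given one. For $m\ge1$ we have $F\le N/(4m^2)$ at such distances. Hence $G\le2N\cdot2\kappa N(1+\pi^2/24)\le6\kappa N^2$.

*Step 2: a positive kernel with a logarithmic peak.* For $a>0$ let

$$K(x)=\sum_q\frac{\Lambda_q}{|q|+a}\,e_q(x).$$

Since $1/(|q|+a)=\int_0^1s^{|q|}s^{a-1}ds$, the kernel $K$ is a positive mixture of convolutions of $F$ with Poisson kernels. Thus $K\ge0$. Comparing Fourier coefficients gives

$$\sum_{i,j}K(x_i-x_j)\le\frac1a\sum_{i,j}F(x_i-x_j)\le\frac Ga. \tag{4}$$

The function $(1-q/N)/(q+a)$ is convex on $[0,N]$ and vanishes at $N$. The trapezoidal rule therefore yields

$$K(0)\ge2\int_0^N\frac{1-q/N}{q+a}\,dq=2\Bigl(1+\frac aN\Bigr)\ln\Bigl(1+\frac Na\Bigr)-2\ge\ln\Bigl(1+\frac Na\Bigr). \tag{5}$$

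The last step uses $\ln(1+u)\ge2u/(2+u)$ for $u\ge0$.

*Step 3: a quadratic functional.* Let $Z_q=\sum_jz_je_q(x_j)$ and $J_q=\sum_jv_jz_je_q(x_j)$, and put

$$H=\sum_{i,j}K(x_i-x_j)\,z_iz_j=\sum_q\frac{\Lambda_q|Z_q|^2}{|q|+a}.$$

By (4), $0\le H\le G/a$. The functional changes in three ways.

Between jumps, $\dot Z_q=(2\pi\mathrm{i}q/L)J_q$. Therefore

$$|\dot H|\le\frac{2\pi}{L}\sum_q2\Lambda_q|Z_q||J_q|\le\frac{2\pi V}{L}\sum_q\Lambda_q\Bigl(|Z_q|^2+\frac{|J_q|^2}{V^2}\Bigr)\le\frac{2\pi V}{L}\,G.$$

A maneuver at the point $x$ adds $\xi e_q(x)$ to $Z_q$, so

$$\Delta H=2\xi\sum_jK(x-x_j)z_j+\xi^2K(0).$$

The sum is nonnegative and is determined by the past. By (1), the conditional mean of $\Delta H$ is at least $\delta^2K(0)$.

A spontaneous move of $i$ gives $\Delta H\ge-2\sum_jK(x_i-x_j)$. By (4), these moves lower $H$ at a mean rate of at most $2\eta G/a$.

*Step 4: the balance.* Add the three contributions up to time $T$ or up to the $m$th maneuver, whichever comes first, and take expectations. Then let $m\to\infty$, which is justified because $H\le N^2K(0)$. With (3) we obtain

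$$\delta^2K(0)\,EC(T)\le\Gamma N^2\Bigl(\frac{1+2\eta T}{a}+\frac{2\pi VT}{L}\Bigr).$$

For $a=N/\lambda$ the two terms in the bracket are equal, and (5) gives (2).

For the strip rule with $p=1/2$, let $z_i\in\mathbb R^W$ instead be $\sigma_i$ times the unit vector of the strip of $i$, and read products as scalar products. Then $|z_i\cdot z_j|\le1$ and $|\Delta z_i\cdot z_j|\le1$, so the bounds on $H$, on walking and on spontaneous moves persist. A maneuver now has $E(\xi\mid\text{past})=0$ and $|\xi|^2=2$. ∎

A low rate of maneuvers could also indicate a jam. In a crowd that keeps moving, it forces lanes. Divide the ring into cells of length at most $\ell$. On each strip of each cell, count the pedestrians of the less frequent direction. Let $M_\ell(t)$ be the sum of these counts.

**Corollary.** *Assume the strip rule, either (M1) or (M2), and $\sigma_iv_i\ge v_0>0$ throughout. Then*

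$$\frac1T\int_0^T\frac{EM_\ell(t)}{N}\,dt\le\rho\ell\,\frac V{v_0}\Bigl(\frac{4\pi\Gamma}{\delta^2\ln(1+\lambda)}+\frac\pi\lambda\Bigr). \tag{6}$$

**Proof.** Put $s=\ell/(2v_0)$ and let $s\le t\le T-s$. There are $M_\ell(t)$ disjoint pairs of opposite pedestrians who share a cell and a strip at time $t$. Each pair meets during $[t-s,t+s]$. One of its members must change strips in this interval, since a meeting on the same strip itself forces a change. So $M_\ell(t)$ is at most the number of jumps in the interval.

Integrate over $t$, and use $M_\ell\le N/2$ for the remaining times. The left side of (6) is then at most $2s(r(T)+\eta)+s/T$. Now insert (2) and $\eta+1/(2T)=\pi\rho V/\lambda$. ∎

Thus almost everybody walks in a lane of length $\ell$ as soon as $\ln\lambda\gg\rho\ell$, however long the corridor is. Without noise, $\lambda\to\infty$ at every density. With noise, $\lambda\to\pi\rho V/\eta$. Under (M1) this proves a form of the density condition of [1]: lanes are present if $\rho$ is large enough compared with $\eta/V$.

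The use of a divergent sum over long wavelengths is borrowed from the argument of Mermin and Wagner [8] for equilibrium systems.

### 4.2 Gaskinetic formulation

#### 4.2.1 Failure of the closure

Take the strip rule with $p=1/2$, $\eta=0$ and $N_+=N_-$, and assume (M1) with $v_i=\sigma_iV$. Let the initial strips be independent and uniform. Write $u_k^\pm$ for the probability that a pedestrian of direction $\pm$ is on strip $k$, and $P_{lk}$ for the probability of the target $k$ from strip $l$.

Each pedestrian has encounters at rate $\rho V$. Treating the partners as independent gives the Boltzmann-like equation

$$\frac{du_k^\pm}{dt}=\frac{\rho V}2\Bigl(\sum_lP_{lk}\,u_l^+u_l^--u_k^+u_k^-\Bigr). \tag{7}$$

The right side is the same for both signs, so $u^+=u^-$ for all time. Equation (7) thus predicts a maneuver rate of

$$\frac{\rho V}{2}\sum_k(u_k^+)^2\ge\frac{\rho V}{2W}.$$

By Theorem 1, the true mean rate is at most $8\pi\rho V/\ln(1+2\pi\rho VT)$. The two statements are incompatible once $\rho VT$ exceeds a constant that depends only on $W$. Neither $N\to\infty$ nor $\rho\to0$ restores (7). The lanes are produced by the correlations that the closure discards.

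#### 4.2.2 An exactly solvable example

Let $W=2$, $p=1/2$ and $\eta=0$. Place an even number of pedestrians at equal distances, with alternating directions, equal speeds and independent uniform strips. The encounters then take place in rounds. For $1\le j<N/2$, an encounter of round $j+1$ requires a maneuver with probability

$$4^{-j}\binom{2j}{j}\sim\frac1{\sqrt{\pi j}}, \tag{8}$$

whereas independence would give $1/2$.

To prove (8), note that $z_i\in\{0,1\}$, and that two partners share a strip exactly when their values differ. After any encounter, both carry the previous value of one partner, chosen by a fair coin.

Trace the two values entering an encounter of round $j+1$ backward. They come from neighboring encounters of round $j$. In each of the $j-1$ further steps, their distance changes by $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$, until it vanishes. By the reflection principle, it stays positive with probability

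$$4^{1-j}\Bigl[\binom{2j-2}{j-1}+\binom{2j-2}{j}\Bigr]=2\cdot4^{-j}\binom{2j}{j}.$$

In that case the two values are independent, and otherwise they agree. This gives (8). Tracing values backward is the standard duality of the voter model [9].

### 4.3 Macroscopic formulation

From now on we use the strip rule with $\eta=0$. Assumptions (M1) and (M2) are dropped. We only require that any two opposite pedestrians meet infinitely often.

Let $n_k^\pm$ be the occupation numbers of strip $k$, and put $d_k=n_k^+-n_k^-$. *Line* $k$ is the border between the strips $k$ and $k+1$. The number of pedestrians who have it on their left is

$$h_k=\sum_{l>k}n_l^++\sum_{l\le k}n_l^-,\qquad k=0,\dots,W.$$

Thus $h_0=N_+$, $h_W=N_-$ and $d_k=h_{k-1}-h_k$. The quantity

$$\|h\|=\sum_{k=1}^W|h_{k-1}-h_k|$$

is at most $N$, with equality exactly when no strip carries both directions.

We measure time by the number $m$ of maneuvers. They continue until $\nu=\min\{m:\|h(m)\|\ge N\}$. A step across line $k$ changes only $h_k$, by $+1$ with probability $p$ and by $-1$ otherwise. So $\sum_{k=1}^{W-1}h_k^2$ grows by at least $1$ per step in the mean, and $E\nu\le(W-1)N^2$.

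Attach to each line its own sequence of independent signs, and use the next unused sign whenever that line is crossed. This leaves the law of the process unchanged and gives

$$h_k(m)=h_k(0)+S_k(Q_k(m)),\qquad1\le k\le W-1. \tag{9}$$

Here $Q_k(m)$ counts the crossings of line $k$, and the $S_k$ are independent random walks with mean step $2p-1$. We extend (9) beyond $\nu$ by fictitious steps across the lines $1,\dots,W-1$ in cyclic order, keeping $d_k=h_{k-1}-h_k$.

A related mechanism is known from the *oil and water* model of Bond and Levine [10], which has no longitudinal motion. Viewing the difference of two species as a random walk indexed by the number of moves is taken from the work on that model [11, 12], as is the square-root relation between density and moves. Those papers treat spreading from a point and fixation on infinite graphs.

#### 4.3.1 Pressure equilibrium

The numbers $Q_k$ play the role of the pressure in [1]. They equalize across the corridor, whatever the order of the encounters.

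**Lemma.** *Let $\Omega(m)=\sum_{k=2}^{W-1}|Q_k(m)-Q_{k-1}(m)|$. Then $|Q_k(m)-m/(W-1)|\le\Omega(m)$, and for every $m_0$,*

$$E\max_{m\le m_0}\Omega(m)\le2WN+4\sqrt{Wm_0}+1. \tag{10}$$

**Proof.** The first claim holds because $m/(W-1)$ is the average of the $Q_k$.

Up to step $\nu$, let $U_k$ count the steps from strip $k$ to $k+1$, and let $D_k$ count the reverse steps. Then $Q_k=U_k+D_k$. The net flow satisfies $|U_k-D_k|\le N$.

From an inner strip $k$, both targets are equally likely. Hence $R_k=U_k-D_{k-1}$, stopped at $\nu$, is a martingale that changes by $\pm1$ at each maneuver on that strip. In particular $\sum_kER_k(m_0)^2\le m_0$. The inequalities of Doob and Cauchy–Schwarz give

$$\sum_kE\max_{m\le m_0}|R_k(m)|\le2\sqrt{Wm_0}.$$

Now use the identity

$$Q_k-Q_{k-1}=2R_k-(U_k-D_k)-(U_{k-1}-D_{k-1}).$$

The fictitious steps add at most $1$ to $\Omega$. ∎

#### 4.3.2 The final pattern

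Equation (7) keeps the differences $d_k$ constant. In the actual crowd they obey a stochastic macroscopic law.

**Theorem 2.** *Fix $W$ and let $N\to\infty$. Suppose that $h(0)/N\to y$ with $\|y\|<1$, and that $(2p-1)N\to\beta<\infty$. Put $Y_0=y_0$, $Y_W=y_W$ and*

$$Y_k(\tau)=y_k+\beta\tau+B_k(\tau),\qquad1\le k\le W-1,$$

*where the $B_k$ are independent standard Brownian motions. Let $\tau_e$ be the first time at which $\|Y\|=1$. Then, in distribution,*

$$\Bigl(\frac{\nu}{N^2},\frac{h(\nu)}N\Bigr)\longrightarrow\bigl((W-1)\tau_e,\;Y(\tau_e)\bigr).$$

In the limit, the sign of $Y_{k-1}(\tau_e)-Y_k(\tau_e)$ is the final direction of strip $k$, and its modulus is the fraction of the crowd walking there. The speeds and the longitudinal positions have no influence.

**Proof.** Put $m(\tau)=\lfloor(W-1)N^2\tau\rfloor$. By the Lemma, $Q_k(m(\tau))/N^2\to\tau$ in probability, uniformly on bounded intervals. By Donsker's invariance principle, the processes $S_k(\lfloor N^2\tau\rfloor)/N$ converge jointly to $\beta\tau+B_k(\tau)$. With (9), it follows that $h(m(\cdot))/N\to Y$ in distribution, in the locally uniform topology.

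The region $\|Y\|<1$ is bounded, so $\tau_e<\infty$ almost surely. Choose signs $s_k$ such that the affine function $\sum_ks_k(Y_{k-1}-Y_k)$ equals $1$ at time $\tau_e$. This function never exceeds $\|Y\|$. It is therefore smaller than $1$ at $y$, and so it is not constant in $(Y_1,\dots,Y_{W-1})$.

By the strong Markov property, it continues after $\tau_e$ as a nondegenerate Brownian motion with drift. Hence $\|Y\|$ exceeds $1$ at times arbitrarily close to $\tau_e$. The time and place at which $\|\cdot\|\ge1$ first holds are thus continuous functionals at almost every path of $Y$. The continuous mapping theorem completes the proof. ∎

#### 4.3.3 The width of the lanes

In a wide corridor the statistics become explicit. Put $n=N/W$ and consider a limit in which

$$W\to\infty,\qquad\frac{W^3}N\to0,\qquad\frac{(2p-1)N}{W^2}\to\gamma<\infty,\qquad\frac1N\sum_k|d_k(0)-\mu n|\to0, \tag{11}$$

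with $|\mu|<1$. The last condition says that the two directions are initially mixed. It holds in probability if $(N_+-N_-)/N\to\mu$ and everybody picks a strip independently and uniformly.

Let $X_0,X_1,\dots$ be independent standard normal variables, and put $f(\tau)=E|\mu+\sqrt{2\tau}X_0|$. This function is continuous and increases strictly from $|\mu|$ to infinity. Hence the *equation of state*

$$f(\tau_*)+2\gamma\tau_*=1 \tag{12}$$

has a unique solution $\tau_*>0$.

**Theorem 3.** *Under (11), the following limits hold in probability.*

*(a) $W\nu/N^2\to\tau_*$.*

*(b) On the strips at the walls, $d_1(\nu)/N\to-\gamma\tau_*$ and $d_W(\nu)/N\to\gamma\tau_*$.*

*(c) Fix signs $s_1,\dots,s_j$. The fraction of those $k$ for which the strips $k+1,\dots,k+j$ finally carry these directions tends to*

$$P\Bigl(s_l\bigl[\mu+\sqrt{\tau_*}\,(X_{l-1}-X_l)\bigr]>0\ \text{ for } l=1,\dots,j\Bigr).$$

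**Proof.** Fix $A>\tau_*$ and put $m(\tau)=\lfloor(W-1)n^2\tau\rfloor$ for $\tau\le A$. Unless stated otherwise, random quantities converge in probability.

*Step 1: the pressure.* By (10), $E\max_{\tau\le A}\Omega(m(\tau))=O(WN)$. Moreover $WN/n^2=W^3/N$ and $(2p-1)W=O(W^3/N)$. Therefore

$$\max_{k,\;\tau\le A}\Bigl|\frac{Q_k(m(\tau))}{n^2}-\tau\Bigr|\to0,\qquad\frac{2p-1}N\,\max_{\tau\le A}\Omega(m(\tau))\to0. \tag{13}$$

*Step 2: the walks.* Interpolate $S_k$ linearly and put

$$b_k(\tau)=\frac{S_k(n^2\tau)-(2p-1)n^2\tau}{n},\qquad\tau\le A+1.$$

These processes are independent and identically distributed. Since $p\to1/2$, their law converges to that of Brownian motion. Doob's inequality gives $E\max b_k^2\le4(A+2)$.

Let $\omega_k(\varepsilon)$ be the modulus of continuity of $b_k$. Convergence in law and uniform integrability give $\lim_{\varepsilon\to0}\limsup_NE\omega_k(\varepsilon)=0$. Markov's inequality and the monotonicity of $\omega_k$ then show that

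$$\frac1W\sum_k\omega_k(\varepsilon_N)\to0\quad\text{for every, possibly random, sequence }\varepsilon_N\to0. \tag{14}$$

*Step 3: the profile.* For $2\le k\le W-1$, equation (9) reads

$$\frac{d_k}n=\frac{d_k(0)}n+b_{k-1}\Bigl(\frac{Q_{k-1}}{n^2}\Bigr)-b_k\Bigl(\frac{Q_k}{n^2}\Bigr)+\frac{(2p-1)(Q_{k-1}-Q_k)}n.$$

Put $g_k=\mu+b_{k-1}-b_k$. By (11), (13) and (14),

$$\sup_{\tau\le A}\frac1W\sum_{k=2}^{W-1}\Bigl|\frac{d_k(m(\tau))}n-g_k(\tau)\Bigr|\to0. \tag{15}$$

On the first strip the drift does not cancel. Uniformly in $\tau\le A$,

$$\frac{d_1(m(\tau))}N=\frac{d_1(0)}N-\frac{b_1(Q_1/n^2)}W-\frac{(2p-1)Q_1}N\to-\gamma\tau. \tag{16}$$

In the same way, $d_W(m(\tau))/N\to\gamma\tau$.

*Step 4: the end of the sorting.* For fixed $\tau$, the variables $g_k(\tau)$ have bounded second moments, and $g_k$ and $g_l$ are independent if $|k-l|>1$. Also $E|g_k(\tau)|\to f(\tau)$. Chebyshev's inequality gives $W^{-1}\sum_k|g_k(\tau)|\to f(\tau)$. A finite grid of values of $\tau$ and the bound on $E\omega_k$ make this convergence uniform.

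With (15) and (16), we conclude that

$$\frac{\|h(m(\tau))\|}{N}\to f(\tau)+2\gamma\tau\qquad\text{uniformly on }[0,A].$$

The limit is strictly increasing and equals $1$ at $\tau_*$. Hence $\nu/((W-1)n^2)\to\tau_*$. This proves (a), and (16) then gives (b).

*Step 5: the directions.* By (a), (14) and (15),

$$\frac1W\sum_{k=2}^{W-1}\Bigl|\frac{d_k(\nu)}n-g_k(\tau_*)\Bigr|\to0.$$

The numbers $d_k(\nu)$ and $g_k(\tau_*)$ have the same nonzero sign unless $|g_k(\tau_*)|\le\varepsilon$ or the $k$th summand exceeds $\varepsilon$. The first exception concerns an expected fraction $O(\varepsilon)+o(1)$ of the strips, because the limit law of $g_k(\tau_*)$ has a bounded density. The second concerns a vanishing fraction.

We may therefore count sign patterns in the sequence $g_k(\tau_*)$ instead. The indicators of a pattern of length $j$ at places more than $j$ apart are independent, and their means converge to the probability in (c). Chebyshev's inequality finishes the proof. ∎

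Call a maximal block of adjacent occupied strips with the same direction a *lane*. Theorem 3 has the following consequences.

- **Balanced flows have a parameter-free law of lane widths.** Let $\mu=0$. By (c), $j$ given adjacent strips all carry the direction $+$ with frequency $c_j=P(X_0>\dots>X_j)=1/(j+1)!$, and likewise for $-$. Per strip and direction there are thus $c_1-c_2=1/3$ lanes, of which $c_j-2c_{j+1}+c_{j+2}$ have width $j$. The fraction of lanes of width $j$ tends to
$$\frac{3(j^2+3j+1)}{(j+3)!}=\frac58,\ \frac{11}{40},\ \frac{19}{240},\ \dots\qquad(j=1,2,3,\dots),$$
and the mean width tends to $3/2$ strips. The formula itself is the classical law of monotone runs in a random sequence [13].

- **The cost of sorting is inversely proportional to the width.** For $\mu=\gamma=0$, equation (12) reads $2\sqrt{\tau_*/\pi}=1$. Hence $\nu\sim\pi N^2/(4W)$.

- **The majority is compressed.** Let $\gamma=0$ and $\mu>0$, and write $\varphi$ and $\Phi$ for the standard normal density and distribution function. Put $\zeta=\mu/\sqrt{2\tau_*}$. The majority occupies the share $\Phi(\zeta)$ of the width, and (12) becomes
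$$\mu=\frac{\zeta}{2\varphi(\zeta)+\zeta\,(2\Phi(\zeta)-1)}.$$
For small $\mu$ the share is $\frac12+\frac\mu\pi+O(\mu^3)$. The pressure law of [1], with equal velocity variances, gives equal densities and hence the share $\frac12+\frac\mu2$. The share found here is smaller for every $\mu>0$. Indeed, for $X=\zeta+X_0$, the conditional mean $E(\operatorname{sign}X\mid|X|)=\tanh(\zeta|X|)$ increases strictly with $|X|$. So $\operatorname{sign}X$ and $|X|$ are positively correlated, and $2\Phi(\zeta)-1<EX/E|X|=\mu$.

- **A side preference acts on the scale $2p-1\sim W^2/N$.** A smaller preference leaves the limits unchanged. On this scale, a fraction $2\gamma\tau_*$ of the crowd ends up along the wall on its right. By (12), this fraction tends to $1-|\mu|$ as $\gamma\to\infty$.

## 5 Conclusions

On the microscopic level, side steps that satisfy (1) become rare at a rate that is independent of the size of the crowd. Under the strip rule, a moving crowd therefore forms lanes in arbitrarily long corridors. The gaskinetic level misses this effect for unbiased steps. On the macroscopic level, a pressure equilibrium does hold, with the number of crossings as the pressure and (12) as the equation of state. It yields the law of the lane widths and the share of each direction.

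The results have limits. The bound (2) has large constants and is an asymptotic statement. The example (8) decays faster, and the true rate for $W\ge3$ remains open. No sharp density threshold is claimed in the presence of noise. Condition (1) excludes rules in which the lateral offset of the partners dictates the passing side, such as the hard-disk collisions treated in [5]. Theorems 2 and 3 assume that a target strip is never blocked.
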